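\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\setm}{\setminus}
\newcommand{\empt}{\emptyset}
\newcommand{\subs}{\subset}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\conc}{{}^\frown}
\newcommand{\rest}{\upharpoonright}

\title[Discrete covers of compact spaces]
{Discrete covers of compact spaces bound the local $\pi$-weight
but not the dispersion character}
\author{Claude}
\date{Autonomous unpublished manuscript}


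\begin{document}

\begin{abstract}
We settle the problem of Juhász and Szentmiklóssy whether every compact
Hausdorff space $X$ satisfies $\dis(X)\ge\Delta(X)$. Here $\dis(X)$ is the
least number of discrete subspaces that cover $X$, and $\Delta(X)$ is the least
cardinality of a non-empty open subset of $X$. The inequality becomes true if
cardinality is replaced by $\pi$-weight: some non-empty open subset of $X$ has
$\pi$-weight at most $\dis(X)$. Hence $\Delta(X)\le 2^{\dis(X)}$. The
inequality also holds as stated if $X$ is ccc or countably tight.

In general, however, it is false. We construct in ZFC a compact space with
$\dis(X)=\cont<\Delta(X)$, as well as compact spaces with
$\Delta(X)=2^{\dis(X)}$. Under GCH we determine all the pairs of cardinals at
which the inequality fails.
\end{abstract}

\maketitle

\section{Introduction}

All spaces in this paper are Hausdorff, and a space is {\em crowded} if it has
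no isolated points. We write $\dis(X)$ for the least cardinal $\lambda$ such
that the space $X$ is the union of $\lambda$ many (relatively) discrete
subspaces. The {\em dispersion character} $\Delta(X)$ is the least cardinality
of a non-empty open subset of $X$.

Discrete subspaces of a crowded space are nowhere dense, so a crowded compact
space has $\dis(X)>\omega$ by the Baire category theorem. Juhász and van Mill
asked in \cite{JvM} if actually $\dis(X)\ge\cont$, and Gruenhage \cite{G}
proved that this is so. Building on his argument, Juhász and Szentmiklóssy
\cite{JSz} showed that $\dis(X)\ge 2^\kappa$ whenever all points of the compact
space $X$ have character at least $\kappa$. Thus the lower bound that the
\v{C}ech--Posp\'{\i}\v{s}il theorem gives for $\Delta(X)$ is also a lower bound
for $\dis(X)$. This led them to the following question:
\begin{equation}\label{eq:question}
\text{Is }\ \dis(X)\ge\Delta(X)\ \text{ for every compact space $X$?}
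\end{equation}

Spadaro studied this question in \cite{Sp1} and \cite{Sp2}. In \cite{Sp1} he
proved the inequality for Baire metric spaces and showed that it can fail for
regular Baire spaces. In \cite{Sp2} he verified it for several classes of
compact spaces, for instance for the hereditarily collectionwise Hausdorff
ones. To our knowledge, question (\ref{eq:question}) itself has remained open.

Our main result, theorem \ref{tm:main}, says that every compact space
satisfies
$$\dis(X)\ge\pi_0(X)=\min\{\pi(G) : G\text{ is non-empty and open in }X\},$$
where $\pi(G)$ is the $\pi$-weight of $G$. This gives
$\Delta(X)\le 2^{\dis(X)}$, so the answer to (\ref{eq:question}) is
affirmative if $\Delta(X)$ is a strong limit cardinal. Theorem
\ref{tm:classes} shows that it is also affirmative for ccc and for countably
tight compact spaces, in particular for Corson compacta.

The main theorem also tells us where to look for a counterexample: it must
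have an open subset with a small $\pi$-base and a large discrete subspace.
Theorem \ref{tm:example} produces such spaces in ZFC, and so the answer to
(\ref{eq:question}) is negative. One of them has $\dis(X)=\cont$, the least
value that is possible at all, and others attain the bound
$\Delta(X)=2^{\dis(X)}$. Under GCH the positive and the negative results fit
together exactly, see corollary \ref{co:gch}.

The positive results use chain decompositions, as in resolvability theory. In
\cite{JSSz}, Juhász, Soukup and Szentmiklóssy exploit a bound on the sizes of
closed discrete sets by decomposing the space into a chain of small, nowhere
dense sets and examining where the sets that run through the chain accumulate.
We use similar chains with a bound on the {\em number} of discrete sets. Two of
their devices resemble steps in our key lemma \ref{lm:chain}: long monotone sequences
of small sets stabilize (\cite[Lemma 2.6]{JSSz}), and a decreasing sequence of
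open sets can be made to escape a chain of nowhere dense sets
(\cite[Theorem 3.2]{JSSz}). We combine these with Gruenhage's compactness
argument, which is lemma \ref{lm:gr} below.

\section{Preliminary results}

Our notation for cardinal functions follows \cite{J}. We denote by $\tau^+(X)$
the family of all non-empty open subsets of $X$. For $A\subs X$, the set $A'$
of the accumulation points of $A$ is closed, and $A$ is discrete iff
$A\cap A'=\empt$.

A {\em nest} in $X$ is a sequence $\langle V_n:n<\omega\rangle$ of members of
$\tau^+(X)$ such that $\overline{V_{n+1}}\subs V_n$ for all $n$. If $X$ is
compact then the intersection of a nest is a non-empty closed $G_\delta$ set.

A discrete subspace of a space $Y$ has size at most $w(Y)$, and
$w(Y)\le 2^{d(Y)}$ if $Y$ is regular. So every infinite subspace $Y$ of a
compact space $X$ satisfies
\begin{equation}\label{eq:size}
|Y|\le\dis(X)\cdot w(Y)\le\dis(X)\cdot 2^{d(Y)}.
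\end{equation}

We shall use two known theorems. The case $\kappa=\omega$ of the first one is
due to Gruenhage \cite{G}. The second one is needed only for countably tight
spaces.

\begin{theorem}[Juhász and Szentmiklóssy, \cite{JSz}]\label{tm:jsz}
If $\kappa$ is an infinite cardinal and $X$ is a non-empty compact space with
$\chi(x,X)\ge\kappa$ for all $x\in X$, then $\dis(X)\ge 2^\kappa$.
\end{theorem}

\begin{theorem}[Shapirovskii, \cite{Sh}]\label{tm:sh}
Every countably tight compact space has a point-countable $\pi$-base.
\end{theorem}

Theorem \ref{tm:jsz} supplies us with many points of small character.

\begin{lemma}\label{lm:char}
Let $X$ be a crowded compact space and $\lambda=\dis(X)$. Then
$\lambda\ge\cont$, and
\begin{enumerate}[(1)]
\item the points of character less than $\lambda$ are dense in $X$;
\item there is an infinite cardinal $\mu$ with $\mu^\omega\le\lambda$ such that
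the points of character at most $\mu$ form a somewhere dense set.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\lambda\ge\cont$ by theorem \ref{tm:jsz}. So if $\theta$ is the least
cardinal with $2^\theta>\lambda$ then $\omega<\theta\le\lambda$.

Let $Z$ be a non-empty closed $G_\delta$ set in $X$. As
$\dis(Z)<2^\theta$, theorem \ref{tm:jsz} yields a point $x\in Z$ with
$\chi(x,Z)<\theta$. Character and pseudocharacter agree in compact spaces,
hence $\chi(x,X)\le\chi(x,Z)+\omega<\theta$. Every member of $\tau^+(X)$
includes such a set $Z$, so the points of character less than $\theta$ are
dense. This proves (1).

If $\cf(\theta)>\omega$ then
$\theta^\omega\le\sum_{\alpha<\theta}2^{|\alpha|+\omega}\le\lambda$, so
$\mu=\theta$ works in (2). Otherwise write $\theta=\sup_{n<\omega}\theta_n$
with infinite cardinals $\theta_n<\theta$, and put
$P_n=\{x\in X:\chi(x,X)\le\theta_n\}$. If every $P_n$ were nowhere dense, we
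could choose a nest with $V_n\cap P_n=\empt$ for all $n$. Its intersection
would contain no point of character less than $\theta$, which we have seen to
be impossible. So some $P_n$ is somewhere dense, and $\mu=\theta_n$ satisfies
$\mu^\omega\le 2^\mu\le\lambda$.
\end{proof}

In the rest of this section $X$ is a non-empty compact space, $\lambda$ is an
infinite cardinal, and $X=\bigcup\{D_\xi:\xi<\lambda\}$ where each $D_\xi$ is
discrete. For $a\subs\lambda$ we put
$$C_a=\bigcap\{D_\eta':\eta\in a\},$$
with $C_\empt=X$. These sets are closed. Every infinite subset of $X$ has an
accumulation point, therefore
\begin{equation}\label{eq:finite}
\text{if $F$ is closed and $F\cap D_\xi'=\empt$ then $F\cap D_\xi$ is finite.}
\end{equation}

The next lemma isolates the compactness argument of \cite{G}.

\begin{lemma}\label{lm:gr}
For every non-empty closed set $Z\subs X$ there are a finite set
$a\subs\lambda$ and an ordinal $\xi<\lambda$ such that
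$$Z\cap C_a\cap D_\xi\ne\empt\quad\text{and}\quad Z\cap C_a\cap D_\xi'=\empt.$$
\end{lemma}

\begin{proof}
By compactness and Zorn's lemma there is a maximal set $A\subs\lambda$ with
$Z\cap C_A\ne\empt$. Pick $x\in Z\cap C_A$ and then $\xi$ with $x\in D_\xi$. We
have $x\notin D_\xi'$, so $\xi\notin A$, and the maximality of $A$ gives
$Z\cap C_A\cap D_\xi'=\empt$. By compactness again, this remains true for some
finite $a\subs A$ in place of $A$. Clearly $x\in Z\cap C_a\cap D_\xi$.
\end{proof}

The following consequence is a reformulation of the theorem of \cite{JSz} on
branching families of closed sets.

\begin{corollary}\label{co:trans}
Let $\mc F$ be a family of at most $\lambda$ closed subsets of $X$. Then there
is a set $T\in[X]^{\le\lambda}$ that meets every non-empty intersection of a
subfamily of $\mc F$.
\end{corollary}

\begin{proof}
We may assume that $X\in\mc F$ and that $\mc F$ is closed under finite
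intersections. Let $T$ be the union of all the sets $F\cap C_a\cap D_\xi$,
where $F\in\mc F$, $a\in[\lambda]^{<\omega}$, $\xi<\lambda$ and
$F\cap C_a\cap D_\xi'=\empt$. These sets are finite by (\ref{eq:finite}), hence
$|T|\le\lambda$.

Let $Z\ne\empt$ be the intersection of a subfamily of $\mc F$, and take $a$ and
$\xi$ from lemma \ref{lm:gr}. By compactness there is $F\in\mc F$ with
$Z\subs F$ and $F\cap C_a\cap D_\xi'=\empt$. Then
$\empt\ne Z\cap C_a\cap D_\xi\subs T$.
\end{proof}

We now come to the key lemma. Its formulation uses the terminology of
\cite{JSSz}.

\begin{definition}
A sequence $\langle E_\alpha:\alpha<\varrho\rangle$ is a {\em chain
decomposition} of the set $E$ if it is increasing, takes unions at limit
ordinals, and has union $E$. The ordinal $\varrho$ is its {\em length}.
\end{definition}

\begin{lemma}\label{lm:chain}
Let $\varrho>\lambda$ be a regular cardinal and let
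$\langle E_\alpha:\alpha<\varrho\rangle$ be a chain decomposition of a dense
subset of $X$. Then some $E_\alpha$ is somewhere dense.
\end{lemma}

\begin{proof}
Suppose that all the sets $F_\alpha=\overline{E_\alpha}$ are nowhere dense. We
may then define $V_s\in\tau^+(X)$ for the finite sequences
$s\in\varrho^{<\omega}$ so that $V_\empt=X$ and
\begin{equation}\label{eq:escape}
\overline{V_{s\conc\alpha}}\subs V_s\setm F_\alpha
\quad\text{for all }\alpha<\varrho.
\end{equation}
The union of the chain is dense, so for each $s$ there is $h(s)<\varrho$ with
$V_s\cap F_{h(s)}\ne\empt$.

For $s\in\varrho^{<\omega}$ and $a\in[\lambda]^{<\omega}$ we write
$H(s,a)=\overline{V_s}\cap C_a$.

\begin{claim}\label{cl:stab}
For all $s$, $a$ and $\xi<\lambda$ there is an ordinal
$\gamma=g(s,a,\xi)<\varrho$ such that one of the following holds:
\begin{enumerate}[(i)]
\item $H(s,a)\cap D_\xi'\cap F_\gamma\ne\empt$;
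\item $H(s,a)\cap D_\xi\cap F_\alpha\subs F_\gamma$ for every $\alpha<\varrho$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
Assume that (i) fails for all $\gamma<\varrho$. By (\ref{eq:finite}), the sets
$H(s,a)\cap D_\xi\cap F_\alpha$ are then finite for all $\alpha<\varrho$. They
increase with $\alpha$, and $\varrho$ is regular and uncountable, so they are
constant from some $\gamma$ on. This $\gamma$ satisfies (ii).
\end{proof}

As $\varrho$ is regular and $\lambda<\varrho$, we can choose ordinals
$\alpha_0<\alpha_1<\dots<\varrho$ such that $h(s)<\alpha_{n+1}$ and
$g(s,a,\xi)<\alpha_{n+1}$ whenever $s$ is a finite sequence of ordinals
$\le\alpha_n$, $a\in[\lambda]^{<\omega}$ and $\xi<\lambda$. Put
$\delta=\sup_{n<\omega}\alpha_n<\varrho$ and
$s_n=\langle\alpha_0,\dots,\alpha_{n-1}\rangle$.

The sets $V_{s_n}$ form a nest, and each of them meets $F_\delta$ because
$h(s_n)<\delta$. Hence the closed set
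$$Z=F_\delta\cap\bigcap_{n<\omega}\overline{V_{s_n}}$$
is non-empty. By (\ref{eq:escape}) it misses every $F_{\alpha_n}$, and so
\begin{equation}\label{eq:new}
Z\cap F_\gamma=\empt\quad\text{for all }\gamma<\delta.
\end{equation}

Let us apply lemma \ref{lm:gr} to $Z$. We get $a$, $\xi$ and a point
$x\in Z\cap C_a\cap D_\xi$ such that $Z\cap C_a\cap D_\xi'=\empt$. By
compactness there is $n<\omega$ with
$$H(s_n,a)\cap D_\xi'\cap F_\delta=\empt.$$
The ordinal $\gamma=g(s_n,a,\xi)$ is below $\delta$, so alternative (i) of
claim \ref{cl:stab} fails for it. Thus (ii) holds, and
$$x\in H(s_n,a)\cap D_\xi\cap F_\delta\subs F_\gamma.$$
This contradicts (\ref{eq:new}).
\end{proof}

\section{The Main Result}

If $X$ has an isolated point then $\Delta(X)=1$ and $X$ has a finite open
subset, so all the inequalities that concern us are trivial. We therefore
consider only non-empty crowded spaces from here on.

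\begin{theorem}\label{tm:main}
Every crowded compact space $X$ has a non-empty open subset of $\pi$-weight at
most $\dis(X)$. In other words, $\pi_0(X)\le\dis(X)$.
\end{theorem}

\begin{proof}
Put $\lambda=\dis(X)$ and $P=\{p\in X:\chi(p,X)\le\lambda\}$. By lemma
\ref{lm:char} the set $P$ is dense in $X$. For each $p\in P$ we fix a base
$\mc B_p$ of open neighbourhoods of $p$ with $|\mc B_p|\le\lambda$.

\begin{claim}\label{cl:small}
Some set $S\in[P]^{\le\lambda}$ is somewhere dense in $X$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose not. We define an increasing sequence of sets
$E_\alpha\in[P]^{\le\lambda}$ for $\alpha<\lambda^+$, starting with a singleton
$E_0$ and taking unions at limit steps. If $E_\alpha$ is given then it is
nowhere dense. So for all $p\in E_\alpha$ and $B\in\mc B_p$ we may choose a
point of $P\cap B\setm\overline{E_\alpha}$, and we obtain $E_{\alpha+1}$ by
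adding these points to $E_\alpha$.

Let $E=\bigcup\{E_\alpha:\alpha<\lambda^+\}$ and $Y=\overline E$. Then $Y$ is
compact and $\dis(Y)\le\lambda$. Each $E_\alpha$ is nowhere dense even in $Y$.
Indeed, if an open set $U$ meets $Y$ then it contains a point $p\in E_\beta$
for some $\beta\ge\alpha$, and it includes some $B\in\mc B_p$. By our
construction, $B$ contains a point of
$E_{\beta+1}\setm\overline{E_\beta}\subs Y\setm\overline{E_\alpha}$.

So the dense subset $E$ of $Y$ has a chain decomposition of length $\lambda^+$
into sets that are nowhere dense in $Y$. This contradicts lemma
\ref{lm:chain}.
\end{proof}

Let $S$ be as in claim \ref{cl:small} and let $G$ be the interior of
$\overline S$. Every non-empty open subset of $G$ contains a point $p\in S$,
and hence includes a member of $\mc B_p$. Therefore the members of
$\bigcup\{\mc B_p:p\in S\}$ that are included in $G$ form a $\pi$-base of $G$
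of size at most $\lambda$.
\end{proof}

\begin{corollary}\label{co:bound}
Every crowded compact space $X$ satisfies $\Delta(X)\le 2^{\dis(X)}$. Moreover,
$\dis(X)\ge\Delta(X)$ holds in each of the following cases:
\begin{enumerate}[(1)]
\item $\Delta(X)$ is a strong limit cardinal;
\item $s(G)\le\pi(G)$ for all $G\in\tau^+(X)$, where $s(G)$ is the spread of
$G$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $G\in\tau^+(X)$ with $\pi(G)\le\dis(X)$. Then $d(G)\le\dis(X)$, so
$|G|\le 2^{\dis(X)}$ by (\ref{eq:size}). This also settles case (1). In case
(2) we have $|G|\le\dis(X)\cdot s(G)=\dis(X)$.
\end{proof}

Condition (2) holds, for example, in all monolithic spaces and in all linearly
ordered spaces.

If $\dis(X)$ has countable cofinality then a second chain decomposition, this
time of length $\omega$, gives a strict inequality for the density.

\begin{theorem}\label{tm:cof}
Let $X$ be a crowded compact space such that $\lambda=\dis(X)$ has countable
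cofinality. Then some $G\in\tau^+(X)$ satisfies $d(G)<\lambda$. If, in
addition, $\lambda$ is a strong limit cardinal then $\Delta(X)\le\lambda$.
\end{theorem}

\begin{proof}
By theorem \ref{tm:main}, some non-empty open set has a $\pi$-base $\mc B$ with
$|\mc B|\le\lambda$. Let $T$ be the set that corollary \ref{co:trans} provides
for the family $\{\overline B:B\in\mc B\}$, and let
$\langle T_n:n<\omega\rangle$ be a chain decomposition of $T$ into sets of size
less than $\lambda$.

If every $T_n$ were nowhere dense, we could choose a nest
$\langle V_n:n<\omega\rangle$ of members of $\mc B$ with
$\overline{V_n}\cap T_n=\empt$ for all $n$. Then the non-empty set
$\bigcap_{n<\omega}\overline{V_n}$ would miss $T$, which is impossible. So some
$T_n$ is somewhere dense, and the interior $G$ of its closure has density less
than $\lambda$. The last statement follows from (\ref{eq:size}).
\end{proof}

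Next we answer question (\ref{eq:question}) affirmatively for two large
classes of compact spaces.

\begin{theorem}\label{tm:classes}
If a crowded compact space $X$ is countably tight or ccc, then
$\dis(X)\ge\Delta(X)$.
\end{theorem}

\begin{proof}
Put $\lambda=\dis(X)$ and recall that $\lambda\ge\cont$. We have to find
$G\in\tau^+(X)$ with $|G|\le\lambda$.

\medskip\noindent{\bf Case 1.} $X$ is countably tight.
\medskip

Let $\kappa=\pi_0(X)$. Then $\kappa$ is infinite, and $\kappa\le\lambda$ by
theorem \ref{tm:main}. We first show that
\begin{equation}\label{eq:power}
\kappa^\omega\le\lambda.
\end{equation}

By theorem \ref{tm:sh} there is a point-countable $\pi$-base $\mc B$ of $X$.
Every non-empty open set includes at least $\kappa$ members of $\mc B$. So we
can choose $V_s\in\mc B$ for $s\in\kappa^{<\omega}$ in such a way that, for
each $s$, the sets $V_{s\conc\alpha}$ with $\alpha<\kappa$ are distinct and
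their closures are included in $V_s$. For every $f:\omega\to\kappa$ the set
$$Z_f=\bigcap_{n<\omega}V_{f\rest n}=\bigcap_{n<\omega}\overline{V_{f\rest n}}$$
is non-empty. By corollary \ref{co:trans}, some set $T$ of size at most
$\lambda$ meets every $Z_f$.

Given a point $x$, the set $\{s:x\in V_s\}$ is a subtree of
$\kappa^{<\omega}$ in which every node has only countably many immediate
successors. Hence this subtree is countable, and $x$ belongs to $Z_f$ for at
most $\cont$ many $f$. It follows that
$\kappa^\omega\le|T|\cdot\cont\le\lambda$, proving (\ref{eq:power}).

Now take $G\in\tau^+(X)$ with a dense subset $S$ of size $\kappa$. By countable
tightness, $G$ is covered by the sets $\overline A$ with $A\in[S]^\omega$.
Each of these has size at most $\lambda\cdot\cont=\lambda$ by (\ref{eq:size}).
Thus $|G|\le\kappa^\omega\cdot\lambda=\lambda$.

\medskip\noindent{\bf Case 2.} $X$ is ccc.
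\medskip

By lemma \ref{lm:char} there are an infinite cardinal $\mu$ with
$\mu^\omega\le\lambda$, a set $G\in\tau^+(X)$, and a dense subset $P$ of $G$
all of whose points have character at most $\mu$. In view of (\ref{eq:size}) it
suffices to prove $w(G)\le\mu^\omega$. We do this by a well-known closing-off
argument that goes back to Shapirovskii, working inside the space $G$.

For $p\in P$ fix a base $\mc B_p$ of open neighbourhoods of $p$ with
$|\mc B_p|\le\mu$, and for $S\subs P$ write
$\mc B(S)=\bigcup\{\mc B_p:p\in S\}$. In $\omega_1$ steps we can build a set
$S\subs P$ of size at most $\mu^\omega$ with the following property: if
$\mc C\subs\mc B(S)$ is countable and $\bigcup\mc C$ is not dense, then
$S\not\subs\overline{\bigcup\mc C}$.

This set $S$ is dense in $G$. Otherwise pick $W\in\tau^+(G)$ with
$\overline W\cap S=\empt$. The family
$\mc U=\{B\in\mc B(S):B\cap W=\empt\}$ covers $S$, and by the ccc it has a
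countable subfamily $\mc C$ whose union is dense in $\bigcup\mc U$. Then
$S\subs\overline{\bigcup\mc C}$, although $\bigcup\mc C$ misses $W$. This is a
contradiction.

Consequently $\mc B(S)$ is a $\pi$-base of $G$ of size at most $\mu^\omega$. By
the ccc, every regular open subset of $G$ is the interior of the closure of a
countable union of members of $\mc B(S)$. The regular open sets form a base, so
$w(G)\le(\mu^\omega)^\omega=\mu^\omega$.
\end{proof}

\section{Counterexamples}

By theorem \ref{tm:main} and its corollary, a counterexample to
(\ref{eq:question}) has an open subset whose spread exceeds its $\pi$-weight.
Scattered compact spaces with this feature are easy to find, and we shall make
them crowded without adding many points.

\begin{theorem}\label{tm:example}
Let $\theta$ be a cardinal of uncountable cofinality. Then there is a crowded
zero-dimensional compact space $X$ such that
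$$\pi_0(X)=\dis(X)=2^{<\theta}\quad\text{and}\quad\Delta(X)=|X|=2^\theta.$$
\end{theorem}

The proof rests on a familiar construction: replace every isolated point of a
space by a copy of the whole space, repeat this $\omega$ times, and pass to the
limit. The following lemma records what we need about it.

\begin{lemma}\label{lm:iterate}
Let $K$ be an infinite zero-dimensional compact space in which the set $I$ of
isolated points is dense. Then there is a crowded zero-dimensional compact
space $X$ such that
\begin{enumerate}[(1)]
\item $\dis(X)\le|I|^\omega\cdot\dis(K)$;
\item $\Delta(X)=|X|=|I|^\omega\cdot|K|$;
\item $\pi_0(X)=|I|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $I$ is infinite and $K\setm I\ne\empt$. The points of $X$ are the
infinite sequences $f:\omega\to I$ and the finite sequences $s\conc y$ with
$s\in I^{<\omega}$ and $y\in K\setm I$. No point of $X$ is a proper initial
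segment of another one.

For $s\in I^{<\omega}$ let $X_s=\{x\in X:s\subs x\}$. Every $x\in X_s$ is
longer than $s$, so we may define $p_s:X_s\to K$ by $p_s(x)=x(|s|)$. For a
clopen set $C\subs K$ we put $[s,C]=p_s^{-1}(C)$. Thus $X_s=[s,K]$, and
$X_{s\conc i}=[s,\{i\}]$ for $i\in I$.

We have $[s,C]\cap[s,C_1]=[s,C\cap C_1]$. If $t$ properly extends $s$ then
$X_t$ is either included in $[s,C]$ or disjoint from it. If $s$ and $t$ are
incomparable then $X_s\cap X_t=\empt$. So the sets $[s,C]$ form a base of a
topology on $X$. They are clopen because
$$X\setm[s,C]=[s,K\setm C]\cup\bigcup_{k<|s|}[s\rest k,K\setm\{s(k)\}].$$
Two distinct points $x$ and $x_1$ have a longest common initial segment
$s\in I^{<\omega}$, and then $p_s(x)\ne p_s(x_1)$. Hence some $[s,C]$ separates
them, and $X$ is Hausdorff and zero-dimensional. A neighbourhood base of an
infinite sequence $f$ is formed by the sets $X_{f\rest n}$, and one of the point
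$s\conc y$ by the sets $[s,C]$ with $y\in C$.

To see that $X$ is compact, let $\mc U$ be an ultrafilter on $X$. Suppose that
$X_s\in\mc U$, as is the case for $s=\empt$. The image of $\mc U$ under $p_s$
converges to a point $y\in K$. If $y\notin I$ then $\mc U$ converges to
$s\conc y$. If $y\in I$ then $X_{s\conc y}\in\mc U$, and we repeat the argument
with $s\conc y$ in place of $s$. If this process never stops, it produces
$f:\omega\to I$ with $X_{f\rest n}\in\mc U$ for all $n$, and $\mc U$ converges
to $f$.

The map $p_s$ is continuous and is one-to-one on
$K_s=\{s\conc y:y\in K\setm I\}$. Hence $\dis(K_s)\le\dis(K)$. The space $X$ is
the union of the $|I|$ many sets $K_s$ and of $|I|^\omega$ further points. This
proves (1).

Since $I$ is dense in $K$, every non-empty set $[s,C]$ includes some
$X_{s\conc i}$. So the sets $X_s$ form a $\pi$-base of $X$. Each of them has
cardinality $|I|^\omega\cdot|K|=|X|$, which gives (2) and shows that $X$ is
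crowded. Each of them also includes $|I|$ many pairwise disjoint non-empty open
sets, which gives (3).
\end{proof}

\begin{proof}[Proof of theorem \ref{tm:example}]
Put $\lambda=2^{<\theta}$. Then $\theta\le\lambda$. Moreover
$\lambda^\omega=\lambda$: any countably many $0$--$1$ sequences of length less
than $\theta$ have lengths bounded below $\theta$, hence
$$\lambda^\omega\le\sum_{\omega\le\alpha<\theta}\big(2^{|\alpha|}\big)^\omega
=\lambda.$$

Let $T$ be the tree of all functions $t:\alpha\to 2$ with $\alpha\le\theta$,
equipped with its usual interval topology. That is, writing
$b_t=\{u\in T:u\subs t\}$, a neighbourhood base of $t$ is formed by $b_t$ and
the sets $b_t\setm b_u$ with $u\subsetneq t$. Each of these sets is
homeomorphic to a successor ordinal, so it is compact. If $t\not\subs t_1$ and
$u$ is the longest common initial segment of $t$ and $t_1$, then
$b_t\setm b_u$ and $b_{t_1}$ are disjoint neighbourhoods of $t$ and $t_1$. Thus
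$T$ is Hausdorff, locally compact and zero-dimensional.

Each level $\{t\in T:\dom(t)=\alpha\}$ is discrete, because $b_t$ meets the
level of $t$ in $t$ alone. The top level is also closed and has size
$2^\theta$, so $T$ is not compact. Let $K$ be the one-point compactification of
$T$. Then $K$ is zero-dimensional, $|K|=2^\theta$, and $\dis(K)\le\theta$.

The isolated points of $K$ are those $t\in T$ whose domain is $0$ or a
successor ordinal. They form a dense set $I$ with $|I|=2^{<\theta}=\lambda$.
Let $X$ be the space that lemma \ref{lm:iterate} provides for $K$. Then
$$\dis(X)\le\lambda^\omega\cdot\theta=\lambda=\pi_0(X)
\quad\text{and}\quad\Delta(X)=|X|=2^\theta.$$
Finally, $\pi_0(X)\le\dis(X)$ by theorem \ref{tm:main}.
\end{proof}

Two choices of $\theta$ give the ZFC examples announced in the introduction.

\begin{corollary}\label{co:zfc}
\begin{enumerate}[(1)]
\item There is a compact space $X$ with $\dis(X)=\cont<\Delta(X)$.
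\item For every strong limit cardinal $\lambda$ of uncountable cofinality there
is a compact space $X$ with $\dis(X)=\lambda$ and $\Delta(X)=2^\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $\theta$ be the least cardinal with $2^\theta>\cont$. Then
$\theta>\omega$ and $2^{<\theta}=\cont$. We have $\cf(\theta)>\omega$, for
otherwise $2^\theta=(2^{<\theta})^\omega=\cont$. Now apply theorem
\ref{tm:example}.

(2) Apply theorem \ref{tm:example} with $\theta=\lambda$, noting that
$2^{<\lambda}=\lambda$.
\end{proof}

Under CH the space in (1) has $\pi$-weight $\omega_1$. So in theorem
\ref{tm:classes} the ccc cannot be weakened to $c(X)\le\omega_1$. Under GCH our
results describe all the ways in which the inequality of (\ref{eq:question})
can fail.

\begin{corollary}\label{co:gch}
Assume GCH and let $\lambda<\kappa$ be infinite cardinals. There is a compact
space $X$ with $\dis(X)=\lambda$ and $\Delta(X)=\kappa$ if and only if
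$\cf(\lambda)>\omega$ and $\kappa=\lambda^+$.
\end{corollary}

\begin{proof}
If $\cf(\lambda)>\omega$ then theorem \ref{tm:example}, applied with
$\theta=\lambda$, gives such a space for $\kappa=\lambda^+$. Conversely, let
$X$ be such a space. It is crowded, so $\kappa=\lambda^+$ by corollary
\ref{co:bound}. If $\cf(\lambda)=\omega$ then $\lambda$ is a strong limit
cardinal, and theorem \ref{tm:cof} yields $\kappa\le\lambda$, a contradiction.
\end{proof}

We do not know whether theorem \ref{tm:main} can be improved to
$\pi_0(X)^\omega\le\dis(X)$ for all crowded compact spaces. By (\ref{eq:power})
this is true for the countably tight ones.

\end{document}
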